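# Fuzzy simultaneous congruences by rounding: a short proof and a quadratic algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deppert, Jansen and Klein studied simultaneous congruences in which each remainder may range over an interval. When each modulus divides the next, they showed that feasibility can be decided in $O(n^2)$ arithmetic operations and that the least solution can be found in $O(n^3)$. We derive both results from one lemma: the least solution does not change if we round all lower bounds up to values satisfying the first congruence and then delete that congruence. The proof takes a few lines, and it improves $O(n^3)$ to $O(n^2)$.

## 1. The problem and the result

All variables are integers, $[b,B]$ denotes an interval of integers, and $t \bmod a$ lies in $[0,a-1]$.

An instance of *Fuzzy Simultaneous Congruences* consists of moduli $a_1,\dots,a_n\ge 1$, remainder intervals $[b_i,B_i]$ for $i\le n$, and a range $[b_{n+1},B_{n+1}]$. We seek an $s$ in the range that, for each $i\le n$, is congruent modulo $a_i$ to an element of $[b_i,B_i]$. Intervals may be empty, and $B_{n+1}=\infty$ is allowed. The standard range is $[0,\infty)$.

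Put $a_{n+1}=0$. Then $s$ is a *solution* exactly when there are integers $x_j$ with

$$
b_j\;\le\; s+a_jx_j\;\le\; B_j\qquad (j=1,\dots,n+1). \tag{1}
$$

This form is also called the *bounded mixing set*. Every solution is at least $b_{n+1}$, so a feasible system has a least solution. The system is *harmonic* if $a_1\mid a_2\mid\dots\mid a_n$. Note that every modulus also divides $a_{n+1}=0$.

The formulations in [1] also permit negative $a_i$ and further constraints with $a_i=0$. These are covered by replacing $a_i$ with $|a_i|$ and by intersecting all constraints with $a_i=0$ into the range.

### Previous results

Deppert, Jansen and Klein [1] introduced the problem and showed that it is NP-hard in general. Their main theorem says that, for harmonic systems,

- feasibility can be decided in $O(n^2)$ operations, and
- the least solution can be computed in $O(\min\{n^2\log a_n,\;n^3\})$ operations.

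As in [1], we count comparisons and arithmetic operations, including division with remainder. To my knowledge, no better bound or simpler proof has appeared.

The proof in [1] works from the largest modulus down and stores the feasible residues as a list of intervals. It classifies the intersection of two modular intervals into nine forms. A further case analysis shows that the list grows by at most one interval per step. This decides feasibility but gives no solution. A second algorithm finds the least solution by merging the last two constraints into a bounded number of carefully chosen intervals, testing each for feasibility, and recursing.

The ordinary mixing set has no upper bounds $B_j$ and is always feasible. Linear optimization over it in the harmonic case was studied in [2, 3, 4]. We use none of these results.

### What is new

**Theorem 1.** *Given a harmonic system, one can find its least solution, or determine that there is none, with at most $n(n+1)/2$ remainder computations and $O(n^2)$ additions, subtractions and comparisons. All numbers computed have absolute value $O(nW)$, where $W$ is the largest absolute value of a finite input number.*

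Theorem 1 contains both parts of the main theorem of [1], including strong polynomiality in the sense used there. It saves a factor of $\min\{n,\log a_n\}$ in the second part. The new ingredient is the lemma below, which preserves only the least solution and so removes the need to represent the solution set.

The lemma uses two familiar devices. One is rounding a bound to the next attainable value, as in Chvátal–Gomory cuts. The other is that a least solution must be held in place by some lower bound, as in Cooper's quantifier elimination [5].

## 2. The proof

**Lemma.** *Consider a harmonic system with $n\ge1$ and $b_1\le B_1$. Let $P=[b_1,B_1]+a_1\mathbb Z$ be the set of integers satisfying the first constraint. Form a new system by deleting that constraint and raising every other lower bound $b_j$ to*

$$
b_j'=\min\{t\in P: t\ge b_j\}\qquad(j=2,\dots,n+1).
$$

*Then either both systems are infeasible or they have the same least solution.*

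*Proof.* Since $a_1$ divides every $a_j$, we have, for all integers $s$ and $x_j$,

$$
s\in P\iff s+a_jx_j\in P. \tag{2}
$$

*Every solution $s$ of the old system solves the new one.* Take $x_j$ as in (1). We have $s\in P$, so by (2) each $s+a_jx_j$ is an element of $P$ that is at least $b_j$. It is therefore at least $b_j'$.

*If the new system is feasible, its least solution $s$ solves the old one.* Take $x_j$ with $b_j'\le s+a_jx_j\le B_j$ for all $j\ge2$. For some $j$ we have $s+a_jx_j=b_j'$, since otherwise $s-1$ would be a solution with the same $x_j$. As $b_j'\in P$, (2) gives $s\in P$, which is the deleted constraint. The other old constraints hold because the lower bounds were only raised.

These two statements together give the lemma. ∎

*Proof of Theorem 1.* If $n=0$, the least solution is $b_{n+1}$, unless the range is empty. If $n\ge1$ and $b_1>B_1$, there is no solution. Otherwise the lemma gives a harmonic system with one modulus fewer and the same answer, and we repeat.

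To compute $b_j'$, note that $t\in P$ if and only if $(t-b_1)\bmod a_1\le B_1-b_1$. Let $r=(b_j-b_1)\bmod a_1$. If $r\le B_1-b_1$, then $b_j'=b_j$. Otherwise $b_j$ must increase until this remainder wraps around to $0$, so $b_j'=b_j+a_1-r$. The whole algorithm is therefore:

```
for i = 1, ..., n+1:
    if b[i] > B[i]: return "infeasible"
    for j = i+1, ..., n+1:
        r := (b[j] - b[i]) mod a[i]
        if r > B[i] - b[i]: b[j] := b[j] + a[i] - r
return b[n+1]
```

The inner loop is empty for $i=n+1$, and its body runs at most $n(n+1)/2$ times in total. Round $i\le n$ raises each lower bound by less than $a_i$, so $|b_j|\le(n+1)W$ throughout. ∎

This completes the proof of the main theorem.

## 3. An example and some consequences

Find the least $s\ge0$ with $s\bmod 5\in[1,2]$, $s\bmod 20\in[8,14]$ and $s\bmod 60\in[33,55]$.

| | mod 5 | mod 20 | mod 60 | range |
|---|---|---|---|---|
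| input | $[1,2]$ | $[8,14]$ | $[33,55]$ | $[0,\infty)$ |
| after round 1 | | $[11,14]$ | $[36,55]$ | $[1,\infty)$ |
| after round 2 | | | $[51,55]$ | $[11,\infty)$ |
| after round 3 | | | | $[51,\infty)$ |

The answer is $51$. The solution set does change along the way: $53$ is a solution after round 1 but not before.

**The multipliers.** Given a solution $s$, the values $x_i=\lceil (b_i-s)/a_i\rceil$ for $i\le n$ satisfy (1).

**The largest solution.** For a finite range, replace each $[b_j,B_j]$ by $[-B_j,-b_j]$ and negate the answer. In particular, the largest solution below $a_n$, which is also considered in [1], takes $O(n^2)$ operations.

**Changing the range.** The updates to $b_1,\dots,b_n$ do not depend on the range. Once they have been made, the least solution in any other range takes $O(n)$ operations, because only the steps involving index $n+1$ need to be repeated.

## Appendix. Hardness without divisibility

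This appendix is independent of Theorem 1. In [1], the general problem is shown to be NP-hard even if $b_1=\dots=b_n=0$. That proof relies on the hardness of directed Diophantine approximation [6]. For completeness, we derive the same statement directly from 3-SAT. Step 1 is the classical prime encoding of Stockmeyer and Meyer [7], and the final scaling by $\lambda$ follows [1].

**Proposition.** *Deciding feasibility of (1) for arbitrary moduli is NP-hard, even if $b_1=\dots=b_n=0$ and the range consists of nonnegative integers.*

*Proof. Step 1: arbitrary intervals.* Take a 3-CNF formula with $m$ variables and no tautological clause, and let $p_1,\dots,p_m$ be the first $m$ primes. Require $s\bmod p_v\in[0,1]$, and read this remainder as the truth value of variable $v$.

For each clause, let $q$ be the product of the primes of its variables. The unique assignment to those variables that falsifies the clause corresponds to one residue $f$ modulo $q$. Exclude it by requiring $s\in[f+1,f+q-1]+q\mathbb Z$.

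Let $M$ be the product of all the moduli used. By the Chinese remainder theorem, the formula is satisfiable if and only if this system has a solution $t\in[0,M-1]$.

*Step 2: intervals starting at zero.* Put $c_i=(-b_i)\bmod a_i$ and $w_i=B_i-b_i+1$. Constraint $i$ of Step 1 then reads $(t+c_i)\bmod a_i<w_i$.

Let $N=M^2$, so that $a_i\mid N$ and $0\le tc_i<N$ for $t\in[0,M-1]$. Expanding the product gives

$$
\big((N+t)(N+c_i)\big)\bmod (Na_i)\;=\;N\big((t+c_i)\bmod a_i\big)+tc_i .
$$

Hence constraint $i$ holds if and only if the left side is less than $Nw_i$.

Now put $\lambda=\prod_i(N+c_i)$, $\lambda_i=\lambda/(N+c_i)$ and $s=\lambda(N+t)$. Multiplying by $\lambda_i$ turns constraint $i$ into

$$
s\bmod(\lambda_iNa_i)\in[0,\;\lambda_iNw_i-1].
$$

The numbers $s=\lambda(N+t)$ with $t\in[0,M-1]$ are exactly those in the range $[\lambda N,\lambda(N+M-1)]$ with $s\bmod\lambda\in[0,0]$. We obtain a system that is feasible exactly when the formula is satisfiable, and all its remainder intervals start at $0$. Its numbers have polynomial length and are computable in polynomial time. ∎
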